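# Arithmetic circuits of bounded treewidth and polynomial formal degree are formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an arithmetic circuit of size $s$, treewidth $k$ and formal degree $d$, over a field with more than $d$ elements, has an equivalent formula of depth $O(k^2\log(sd))$. Over infinite fields this answers Mahajan and Rao's question of whether constant-width circuits of polynomial size and formal degree have polynomial-size formulas. It does so for the larger class of bounded-treewidth circuits.

We then remove the hypothesis on formal degree. Over an infinite field, the part of degree at most $d$ of any circuit of size $s$ and treewidth $k$ has a formula of depth $O(k(\log s+\log d\,\log\log d))$. This answers the main question of Jansen and Sarma for degree $n^{O(1/\log\log n)}$. For arbitrary polynomial degree it lowers the formula size from $n^{O(\log n)}$ to $n^{O(\log\log n)}$.

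## 1. Introduction

### The questions

Let $\mathrm{VNC}^1$ be the class of polynomial families with fan-in-two formulas of depth $O(\log n)$. By Brent [Bre74], these are exactly the families with polynomial-size formulas. Ben-Or and Cleve [BC92] showed that they have polynomial-size circuits of constant width.

A converse needs a degree restriction, because repeated squaring has constant width. There are two natural restrictions.

**Question A** (Mahajan and Rao [MR08]). Does every family with constant-width circuits of polynomial size and polynomial *formal degree* lie in $\mathrm{VNC}^1$? In symbols, is $\mathrm{VSC}^0[\deg=n^{O(1)}]\subseteq \mathrm{VNC}^1$?

**Question B** (Jansen and Sarma [JS09]). Does every family of polynomial *degree* with bounded-treewidth circuits of polynomial size lie in $\mathrm{VNC}^1$? In symbols, is $\mathrm{VP}[tw=O(1)]\subseteq\mathrm{VNC}^1$?

Constant width implies bounded treewidth. Question B also permits intermediate results of exponential degree, provided their high-degree terms cancel.

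### Previous results

For general circuits of size $s$ computing a polynomial of degree $d$, Hyafil [Hya79] and Valiant, Skyum, Berkowitz and Rackoff [VSBR83] give depth $O(\log d\cdot\log(sd))$. In both questions this means depth $O(\log^2 n)$ and formula size $n^{O(\log n)}$. To my knowledge, nothing better was known for either question, even at constant width.

Better bounds were known under restrictions on multiplication.

* Mahajan and Rao [MR08] obtained logarithmic depth for syntactically multilinear circuits of constant width.
* Jansen and Rao [JR09] obtained it for multiplicatively disjoint circuits of constant width.
* Jansen and Sarma [JS09] extended both results to treewidth $k$, with depth $O(k^2\log s)$. For width $w$ they also obtained depth $O(w^4M\log s)$, where $M$ is the length of the longest iterated multiplication chain. In Question A this is again $O(\log^2 n)$.

For Boolean circuits, depth $O(k\log s)$ suffices (Gál and Jang [GJ13], improving [JS09]). That argument enumerates the possible values on a separator, which cannot be done for polynomials.

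### New results

Throughout, $k\ge1$, $s\ge 2$, $d\ge4$, logarithms are binary, and implied constants are absolute. Formulas have fan-in two and no divisions, so depth $N$ implies size at most $2^N$.

**Theorem 1.** Let $\mathbb F$ be a field with more than $d$ elements. A circuit over $\mathbb F$ of size $s$, treewidth at most $k$ and formal degree at most $d$ has an equivalent formula of depth
$$O\big(k^2(\log s+\log d)\big).$$

Write $f_{\le d}$ for the sum of the terms of $f$ of degree at most $d$.

**Theorem 2.** Let $\mathbb F$ be infinite. If $f$ has a circuit over $\mathbb F$ of size $s$ and treewidth at most $k$, of any formal degree, then $f_{\le d}$ has a formula of depth
$$O\big(k(\log s+\log d\,\log\log d)\big).$$

For bounded-treewidth circuits of size $n^{O(1)}$ over an infinite field, the resulting formula sizes are as follows.

| Hypothesis | From [Hya79, VSBR83] | This paper |
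|---|---|---|
| formal degree $n^{O(1)}$ | $n^{O(\log n)}$ | $n^{O(1)}$ |
| output degree $n^{O(1/\log\log n)}$ | $n^{O(\log n/\log\log n)}$ | $n^{O(1)}$ |
| output degree $n^{O(1)}$ | $n^{O(\log n)}$ | $n^{O(\log\log n)}$ |

Thus Question A has a positive answer over every infinite field. So does Question B when degree is read as formal degree.

Two things are not proved here. In the full generality of Question B, a factor $\log\log n$ remains in the depth. Over a fixed finite field, our division-free formulas use constants from an extension field.

### The method

A balanced tree decomposition splits the circuit recursively into pieces with $O(k)$ boundary gates. Following [JS09], we view a piece as a polynomial in its boundary values and use interpolation to replace those values by constants. In [JS09] this polynomial is multilinear, so interpolation costs constant depth for fixed $k$. In general it costs depth about $\log d$, and paying this at all $\log s$ levels gives only the classical bound.

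We therefore postpone interpolation. Suppose a boundary gate has formal degree $2^r$ times smaller than the gate being computed. Interpolating it costs depth $O(r)$. But its smaller degree gives it a shallower formula, so its interpolation can wait for a number of levels proportional to $r$. Only $O(k)$ gates are waiting at any time, so the amortized cost per level is independent of $d$. This gives Theorem 1. The viewpoint is that of a weighted version of the Dymond–Tompa pebble game [DT85].

For Theorem 2, the precision of a power-series approximation replaces formal degree, as in Newton–Hensel lifting. Each gate now matters at many precisions. A recursion over $\log\log d$ scales handles all of them.

## 2. Preliminaries

A *circuit* is a sequence of gates, one of which is the output. Each gate is the sum or product of two *operands*. An operand is a variable $x_i$, a constant of $\mathbb F$, or an earlier gate. The size is the number of gates.

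The *graph* of the circuit has the gates as vertices, and joins each gate to those of its operands that are gates. Treewidth refers to this graph.

The *formal degree* $\operatorname{fdeg}$ is $0$ for constants and $1$ for variables. At an addition it is the maximum over the two operands, and at a multiplication it is their sum. The formal degree of the circuit is the maximum over its gates.

Some authors include the inputs in the graph, or give constants formal degree one. Those conventions only increase the parameters, so our theorems cover them.

Let $D(f)$ be the least depth of a formula for $f$. Variables and constants have depth $0$.

The two theorems use one external result.

**Fact** (Bodlaender [Bod89]; see [JS09, Lemma 2.1]). A graph with $s$ vertices and treewidth at most $k$ has a rooted tree decomposition of depth $O(\log s)$ whose bags have at most $3k+3$ vertices.

We convert this decomposition into an elimination forest in the standard way. Given a rooted forest on the gates, use the following notation.

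* $V_v$ consists of $v$ and its descendants in the forest.
* $\partial_v$ is the set of gates outside $V_v$ that are adjacent, in the circuit graph, to a gate of $V_v$.
* $h(v)$ is the largest number of nodes on a downward path starting at $v$. In particular $h(v)\ge1$.

**Lemma 3.** Put $w=3k+2$. There is a rooted forest on the gates, and a number $H=O(k\log s)$, such that:

1. $h(v)\le H$ and $|\partial_v|\le w$ for every $v$;
2. $\partial_v=\varnothing$ for every root $v$;
3. $\partial_u\subseteq\partial_v\cup\{v\}$ whenever $u$ is a child of $v$.

*Proof.* Take the decomposition from the Fact. The *home* of a gate is the highest tree node whose bag contains it. Order the gates with a common home arbitrarily. Declare $e$ to be a proper ancestor of $v$ if its home is a proper ancestor of the home of $v$, or if their homes coincide and $e$ comes first. This defines a rooted forest of height $O(k\log s)$.

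Adjacent gates share a bag, so they are comparable in the forest. Hence $\partial_v$ consists of proper ancestors of $v$. This gives (2) and (3).

Let $e\in\partial_v$ be adjacent to $g\in V_v$. A bag containing both lies at or below the home of $v$, while the home of $e$ lies at or above it. The bags containing $e$ are connected, so $e$ belongs to the bag at the home of $v$. That bag also contains $v$. Therefore $|\partial_v|\le3k+2$. ∎

Fix such a forest. The words "child" and "root" always refer to it.

For $g\in V_v$, define
$$P_{v,g}\in\mathbb F[x][z_e:e\in\partial_v]$$
by evaluating only the gates of $V_v$, in circuit order, using a fresh variable $z_e$ for each operand $e\in\partial_v$. The polynomial $P_{v,g}$ is the value obtained at $g$. If $v$ is a root, it is the polynomial that the original circuit computes at $g$.

Let $y$ assign values to $\partial_v$, and let $u$ be a child of $v$. Write $y[\xi]$ for the assignment to $\partial_u$ obtained by extending $y$ with the value $\xi$ at $v$ and then restricting to $\partial_u$. The following two rules hold.

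**(R1)** If $g\in V_u$, then $P_{v,g}(y)=P_{u,g}(y[\xi])$ for $\xi=P_{v,v}(y)$.

**(R2)** $P_{v,v}(y)$ is the sum or product of the values of the two operands of $v$. The value of an operand is:

* the operand itself, if it is a variable or constant;
* $y_e$, if it is a gate $e\in\partial_v$;
* $P_{u,e}(y[\xi])$ for **any** $\xi$, if it is a gate $e\in V_u$ for a child $u$ of $v$.

In the last case $\xi$ is irrelevant, because $e$ precedes $v$ in the circuit and so $P_{u,e}$ does not involve $z_v$.

## 3. Proof of Theorem 1

Before choosing the forest, replace each gate of formal degree zero by the constant it computes. This only deletes vertices from the graph. If the output is such a gate, there is nothing to prove.

Define the *level* of a gate by
$$\ell(g)=\log\operatorname{fdeg}(g)\in[0,\log d].$$
If a gate $e$ is an operand of $g$, then $\ell(e)\le\ell(g)$.

Give $z_e$ weight $\operatorname{fdeg}(e)$ and each $x_i$ weight one. By induction along the circuit, $P_{v,g}$ has weighted degree at most $\operatorname{fdeg}(g)$. Hence
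$$\deg_{z_e}P_{v,g}\le 2^{\ell(g)-\ell(e)}.\tag{1}$$

A *task* is a triple $(v,g,y)$ with $g\in V_v$ and $y:\partial_v\to\mathbb F[x]$. Its *value* is $P_{v,g}(y)$. A gate $e\in\partial_v$ is *live* for the task if $\ell(e)\le\ell(g)$ and $y_e\notin\mathbb F$.

Put
$$c=4w,\qquad \beta=c+3cw.$$
Depth budgets below are real numbers.

### 3.1 Replacing live inputs by constants

**Lemma 4.** Let $(v,g,y)$ be a task, let $p=\ell(g)$, and let $q\le p$. Let $U$ be the set of live gates of level at least $q$. Suppose that:

1. $D(y_e)\le T-c(1+p-\ell(e))$ for every $e\in U$;
2. $D(P_{v,g}(y'))\le T-c(1+p-q)$ whenever $y'$ is obtained from $y$ by replacing all entries indexed by $U$ with constants.

Then $D(P_{v,g}(y))\le T$.

*Proof.* First consider $G\in\mathbb F[x][z]$ of degree at most $K=\lfloor2^r\rfloor$ in $z$, where $0\le r\le\log d$. Choose distinct $\alpha_0,\dots,\alpha_K\in\mathbb F$. Lagrange interpolation gives constants $\lambda_i$ such that
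$$G(\xi)=\sum_{i=0}^K G(\alpha_i)\cdot\lambda_i\prod_{j\ne i}(\xi-\alpha_j).$$
If $\xi$ and all $G(\alpha_i)$ have depth at most $N$, balanced sums and products give
$$D(G(\xi))\le N+2+2\lceil\log(K+1)\rceil\le N+2r+4.\tag{2}$$

Now list $U$ as $e_1,\dots,e_m$ so that the numbers $r_j=p-\ell(e_j)$ are nondecreasing. Put
$$T_j=T-\sum_{i\le j}(2r_i+4).$$
Since $m\le w$, for $1\le j\le m$ we have
$$T_j\ge T-c(1+r_j)\ge T-c(1+p-q).$$
In particular $D(y_{e_j})\le T_j$.

We claim that replacing the entries at $e_1,\dots,e_j$ by any constants gives a value of depth at most $T_j$. For $j=m$ this follows from hypothesis 2. The claim for $j$ implies the claim for $j-1$, by (1) and by (2) applied to the variable $z_{e_j}$. The case $j=0$ is the lemma. ∎

### 3.2 The invariant

Consider a task $(v,g,y)$ with $p=\ell(g)$, and a budget $T$. A *certificate* is a list of at most $w$ pairs of reals $(q_i,\sigma_i)$ with
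$$q_i\le p,\qquad\sigma_i\ge c,$$
such that every live gate $e$ is *covered* by some pair $i$, meaning that
$$q_i\le\ell(e)\qquad\text{and}\qquad D(y_e)\le T-c(p-\ell(e))-\sigma_i.\tag{3}$$
The *debt* of the pair $i$ is
$$\max\Big\{0,\ 3c(p-q_i)-\frac{\sigma_i}{w}\Big\}.$$
The debt of the certificate is the sum of the debts of its pairs.

Informally, a pair describes a group of inputs that are available with depth $\sigma_i$ to spare. Its debt is the part of the budget reserved for interpolating that group. The debt grows at rate at most $1/w$ as the spare depth is used up, so the total debt grows at rate at most one.

**Proposition 5.** Suppose a task $(v,g,y)$ with $p=\ell(g)$ has a certificate of debt $B$ for budget $T$, and
$$T\ge 9c\,h(v)+\beta p+B.\tag{4}$$
Then $D(P_{v,g}(y))\le T$.

*Proof.* We use induction on $h=h(v)$. The induction hypothesis is applied only to children of $v$, so the argument includes the case $h=1$.

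**Step 1: interpolate the groups that cannot wait.** We reduce to the situation
$$\sigma_i\ge3c\ \text{ for all } i,\qquad T\ge9c(h-1)+3c+\beta p+B.\tag{5}$$

Call a pair *urgent* if $\sigma_i<c(p-q_i)+4c$. If no pair is urgent, (5) already holds.

Otherwise, let $q$ be the least $q_i$ among the urgent pairs, and put $\Delta=c(1+p-q)$. We apply Lemma 4 with this $q$. Its first hypothesis follows from (3) and $\sigma_i\ge c$. It therefore suffices to treat each task $(v,g,y')$ in its second hypothesis with budget $T'=T-\Delta$.

For such a task, keep only the pairs with $q_i<q$, and replace each $\sigma_i$ by $\sigma_i-\Delta$. Every remaining live gate has level below $q$. The pair that covered it is therefore kept, and (3) is unchanged. The pairs kept were not urgent, so
$$\sigma_i-\Delta\ge c(p-q_i)+4c-c(1+p-q)\ge3c.$$
Thus we have a certificate. Call its debt $B'$.

The debt of each pair kept increases by at most $\Delta/w$, for a total increase of at most $\Delta$. On the other hand, we discarded an urgent pair with $q_i=q$, whose debt was at least
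$$3c(p-q)-\sigma_i\ge2c(p-q)-4c=2\Delta-6c.$$
Hence $B'\le B-\Delta+6c$, and so $T'-B'\ge T-B-6c$. By (4), the new task satisfies (5).

From now on we assume (5) in place of (4).

**Step 2: compute the gate $v$.** Suppose that $\ell(v)\le p$. Put $r=p-\ell(v)$ and
$$\eta=\min\Big(\{c+3cwr\}\cup\{\sigma_i-2c:\ q_i\le\ell(v)\}\Big).$$
By (5), $\eta\ge c$. We claim that
$$D(P_{v,v}(y))\le T-cr-\eta.\tag{6}$$
By (R2), it suffices to show that the value of each operand of $v$ has depth at most $T-cr-\eta-1$. There are three cases.

*The operand is a variable, a constant, or a gate of $\partial_v$ that is not live.* A gate operand of $v$ has level at most $p$, so in the last situation its value is a constant. Thus the depth is zero. This suffices because
$$cr+\eta+1\le\beta r+c+1\le\beta p+3c\le T.$$

*The operand is a live gate $e\in\partial_v$.* It is covered by a pair with $q_i\le\ell(e)\le\ell(v)$. Hence
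$$D(y_e)\le T-cr-\sigma_i\le T-cr-\eta-2c.$$

*The operand is a gate $e\in V_u$ for a child $u$.* Put $p'=\ell(e)$, so that $p-p'\ge r$. Consider the task $(u,e,y[0])$ with budget
$$T'=T-c(p-p')-\eta-1\le T-cr-\eta-1.$$
Use the pairs $(q_i,\ \sigma_i-\eta-1)$ for those $i$ with $q_i\le p'$. Their second coordinates are at least $2c-1\ge c$. Each live gate of the new task was live before and has level at most $p'$. Its covering pair is kept, and (3) is unchanged. So these pairs form a certificate.

For each pair kept, the expression inside its debt changes by
$$-3c(p-p')+\frac{\eta+1}{w}\le\frac{c+1}{w}.$$
The new debt therefore satisfies $B'\le B+c+1$. Using $\eta\le c+3cw(p-p')$ and (5), we get
$$\begin{aligned}
T'&\ge T-\beta(p-p')-c-1\\
&\ge 9c(h-1)+\beta p'+B+2c-1\\
&\ge 9c\,h(u)+\beta p'+B'.
\end{aligned}$$
By induction, the operand has depth at most $T'$. This proves (6).

**Step 3: compute the gate $g$.** If $g=v$, then (6) finishes the proof.

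Otherwise $g\in V_u$ for a child $u$. By (R1), we must bound the depth of the value of the task $(u,g,y[\xi])$, where $\xi=P_{v,v}(y)$. We keep the budget $T$. The existing pairs cover every live gate of this task except possibly $v$.

If $v$ is live, then $\ell(v)\le p$, so (6) applies. We cover $v$ as follows.

* If $\eta=c+3cwr$, add the pair $(\ell(v),\eta)$. It covers $v$ and has debt zero.
* Otherwise $\eta=\sigma_i-2c$ for some $i$ with $q_i\le\ell(v)$. Replace $\sigma_i$ by $\eta$. This pair now covers $v$ as well as every gate it covered before. Its debt increases by at most $2c$.

There are at most $|\partial_u|\le w$ live gates. Keep one covering pair for each of them and discard the other pairs. The result is a certificate of debt at most $B+2c$. By (5), the new task satisfies (4), and the induction hypothesis completes the proof. ∎

To prove Theorem 1, let $g$ be the output gate and let $v$ be the root of its tree. Since $\partial_v=\varnothing$, the empty list is a certificate of debt zero. Proposition 5 gives depth at most
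$$9cH+\beta\log d=O(k^2\log s+k^2\log d).\qquad∎$$

## 4. Proof of Theorem 2

Let $L$ be the least power of two with $2^L>d$. Then $L\ge4$ and $L=O(\log d)$.

Introduce a variable $t$, put $R=\mathbb F[x,t]$, and replace each operand $x_i$ by $tx_i$. The circuit now computes $f(tx)$, which we will compute modulo $t^{2^L}$. In this section $P_{v,g}\in R[z_e:e\in\partial_v]$ refers to the modified circuit. Rules (R1) and (R2) still hold.

For integers $0\le p\le L$, put $\tau_p=t^{2^p}$. All congruences are in $R$.

A *$t$-formula* is a formula whose leaves are variables $x_i$ or monomials $\gamma t^j$, where $\gamma\in\mathbb F$, $j\in\mathbb Z$ and $|j|\le2^L$. For $F\in R$, let $D^*(F)$ be the least depth of a $t$-formula with value $F$, and put
$$D_p(F)=\min\{D^*(\widetilde F):\ \widetilde F\in R,\ \widetilde F\equiv F\pmod{\tau_p}\}.$$
Negative powers of $t$ do no harm, because in the end we substitute nonzero constants for $t$.

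### 4.1 Interpolation near a reference point

The next lemma replaces the degree bound (1). It assumes nothing about the degree of $G$.

**Lemma 6.** Let $0\le q\le p\le L$ and $r\ge\max(1,p-q)$. Let $G\in R[z_1,\dots,z_m]$, and let $a,y\in R^m$ satisfy $y\equiv a\pmod{\tau_q}$. Suppose that
$$D^*(a_i)\le N,\qquad D_p(y_i)\le N,\qquad D_p\big(G(a+\tau_q\gamma)\big)\le N$$
for all $i$ and all $\gamma\in\mathbb F^m$. Then $D_p(G(y))\le N+8mr$.

*Proof.* The case $m=0$ is trivial, so let $m\ge1$. Changing $y$ modulo $\tau_p$ affects neither the hypotheses nor the conclusion. We may therefore assume $D^*(y_i)\le N$.

Put $K=2^{p-q}$ and $\delta=(y-a)/\tau_q\in R^m$. In the polynomial $G(a+\tau_qz)$, the coefficient of each $z$-monomial of total degree $j$ is divisible by $\tau_q^{\,j}$. Since $\tau_q^K=\tau_p$, this polynomial has degree less than $K$ in each $z_i$ modulo $\tau_p$.

Choose $A\subseteq\mathbb F$ with $|A|=K$. Interpolation on $A^m$ gives
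$$G(y)\equiv\sum_{\gamma\in A^m}G(a+\tau_q\gamma)\prod_{i=1}^m\ \prod_{\alpha\in A\setminus\{\gamma_i\}}\frac{\delta_i-\alpha}{\gamma_i-\alpha}\pmod{\tau_p}.$$
The products lie in $R$. So the congruence remains true when each $G(a+\tau_q\gamma)$ is replaced by an approximation modulo $\tau_p$ of depth at most $N$.

Each factor
$$\delta_i-\alpha=t^{-2^q}\big(y_i+(-1)a_i\big)-\alpha$$
has depth at most $N+4$. After the denominators are combined into one constant, each summand has $m(K-1)+2\le2mK$ factors. There are $K^m$ summands. The total depth is at most
$$N+4+\lceil\log(2mK)\rceil+m\log K\le N+4+(m+r)+mr\le N+8mr.\qquad∎$$

### 4.2 Frames

A *frame* is a triple $(v_0,q,a)$ consisting of a gate $v_0$, an integer $0\le q\le L$, and a map
$$a:V_{v_0}\cup\partial_{v_0}\to R$$
that satisfies the defining equation of every gate of $V_{v_0}$ modulo $\tau_q$. Thus a frame is an approximate evaluation of a piece of the circuit.

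If $v\in V_{v_0}$, then $a$ is defined on $V_v\cup\partial_v$. By induction along the circuit,
$$y\equiv a \pmod{\tau_q}\text{ on }\partial_v\quad\Longrightarrow\quad P_{v,g}(y)\equiv a_g\pmod{\tau_q}\ \text{ for all }g\in V_v.\tag{7}$$

A *problem* of the frame is a tuple $(v,g,y,p)$, where $v\in V_{v_0}$, $g\in V_v$, $p$ is an integer with $q\le p\le L$, and
$$y_e=a_e+\gamma_e\tau_q\quad\text{with }\gamma_e\in\mathbb F,\qquad\text{for each }e\in\partial_v.$$
Its *cost* is $D_p(P_{v,g}(y))$. Its *rank* is $h(v)+bp$, where $b$ is the positive integer
$$b=w\log L.$$
The rank does not depend on the frame.

For $N\ge0$, say that the frame satisfies $S(r,\Phi,N)$ if:

* $D^*(a_e)\le N$ for every $e$ in the domain of $a$; and
* every problem of the frame with $p\le q+r$ and rank at most $\Phi$ has cost at most $N$.

The first condition implies that $D^*(y_e)\le N+1$ in every problem of the frame.

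**Proposition 7.** Let $r$ be a power of two, and put $E(r)=r(10b+18w\log r)$. For every frame and all $\Phi$ and $N\ge 0$,
$$S(r,\Phi,N)\quad\Longrightarrow\quad S\big(r,\ \Phi+br,\ N+E(r)\big).$$

*Proof.* We use induction on $r$, simultaneously for all frames.

**The case $r=1$.** It suffices to show that $S(1,\Phi,N)$ implies $S(1,\Phi+1,N+10)$, and then to apply this $b$ times.

Let $(v,g,y,p)$ be a problem with $p\le q+1$ and rank at most $\Phi+1$. For every child $u$ of $v$, every $e\in V_u$ and every $\gamma\in\mathbb F$, the tuple
$$(u,\ e,\ y[a_v+\gamma\tau_q],\ p)$$
is a problem of rank at most $\Phi$. Its cost is therefore at most $N$.

It follows that the value of each operand in (R2) has $D_p\le N+1$. So $\xi=P_{v,v}(y)$ satisfies $D_p(\xi)\le N+2$. This settles the case $g=v$.

If $g\in V_u$ for a child $u$, put $G(z)=P_{u,g}(y[z])$. By (R1), the required value is $G(\xi)$. By (7), $\xi\equiv a_v\pmod{\tau_q}$. We have just seen that $D_p(G(a_v+\gamma\tau_q))\le N$ for every $\gamma$. Lemma 6 with $m=r=1$ bounds the cost by $(N+2)+8$.

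**From $r$ to $2r$.** We prove that
$$S(2r,\Phi,N)\quad\Longrightarrow\quad S\big(2r,\ \Phi+br,\ N+18wr+E(r)\big).\tag{8}$$
Two applications of (8) give the proposition for $2r$, since $E(2r)=2E(r)+36wr$.

Let the frame $\mathcal A=(v_0,q,a)$ satisfy $S(2r,\Phi,N)$. Take a problem $(v,g,y,p)$ of $\mathcal A$ with $p\le q+2r$ and rank at most $\Phi+br$.

If $p\le q+r$, apply the induction hypothesis to $\mathcal A$, which also satisfies $S(r,\Phi,N)$. The cost is at most $N+E(r)$.

Otherwise put $q'=p-r>q$. We construct a more accurate frame $\mathcal A'=(v,q',a')$.

For $e\in\partial_v$, put $a'_e=y_e$. For $e\in V_v$, the tuple $(v,e,y,q')$ is a problem of $\mathcal A$ of rank
$$h(v)+bp-br\le\Phi.$$
We may therefore choose $a'_e\in R$ with
$$a'_e\equiv P_{v,e}(y)\pmod{\tau_{q'}},\qquad D^*(a'_e)\le N.$$
The values $P_{v,e}(y)$, together with $y$, satisfy the gate equations of $V_v$ exactly. Hence $\mathcal A'$ is a frame. All its entries have $D^*\le N+1$. By (7),
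$$a'\equiv a\pmod{\tau_q}\quad\text{on }V_v\cup\partial_v.\tag{9}$$

We claim that $\mathcal A'$ satisfies $S(r,\Phi,N+18wr)$. Let $(v',g',y',p')$ be a problem of $\mathcal A'$ with $p'\le q'+r=p$ and rank at most $\Phi$. Then:

* $D^*(y'_e)\le N+2$ for every $e\in\partial_{v'}$;
* $y'\equiv a\pmod{\tau_q}$ on $\partial_{v'}$, by (9);
* for every $\gamma\in\mathbb F^{\partial_{v'}}$, the tuple $(v',g',\,a|_{\partial_{v'}}+\tau_q\gamma,\,p')$ is a problem of $\mathcal A$ with $p'\le q+2r$ and rank at most $\Phi$, so its cost is at most $N$.

Apply Lemma 6 to $P_{v',g'}$, which has at most $w$ boundary variables, using $p'-q\le2r$. The cost of $(v',g',y',p')$ is at most
$$N+2+16wr\le N+18wr.$$
This proves the claim.

By the induction hypothesis, $\mathcal A'$ satisfies $S(r,\Phi+br,N+18wr+E(r))$. The original tuple $(v,g,y,p)$ is also a problem of $\mathcal A'$, because $y=a'$ on $\partial_v$. It has $p=q'+r$ and rank at most $\Phi+br$. Its cost is therefore at most $N+18wr+E(r)$, which proves (8). ∎

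### 4.3 Completing the proof

Let $g$ be the output gate and let $v_0$ be the root of its tree. For $e\in V_{v_0}$, let $a_e\in\mathbb F$ be the value of $e$ at $t=0$. Since $\tau_0=t$, the triple $(v_0,0,a)$ is a frame. It satisfies $S(L,0,0)$, because its entries are constants and every problem has positive rank.

Apply Proposition 7 with $r=L$ a total of $\lceil H/(bL)\rceil+1$ times. The rank bound reaches at least $H+bL$, which includes the problem $(v_0,g,\varnothing,L)$. Since $E(L)=28bL$, we obtain a $t$-formula of depth
$$N\le28H+56\,wL\log L$$
whose value $\widetilde F\in R$ satisfies $\widetilde F\equiv f(tx)\pmod{t^{2^L}}$.

The formula has at most $2^N$ leaves, so $\deg_t\widetilde F\le M:=2^{N+L}$. Because $d<2^L$, the polynomial $f_{\le d}$ is the sum of the coefficients of $t^0,\dots,t^d$ in $\widetilde F$. By interpolation, it is an $\mathbb F$-linear combination of the values of $\widetilde F$ at any $M+1$ distinct nonzero constants.

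Substituting a nonzero constant for $t$ turns a $t$-formula into an ordinary formula of the same depth. Hence
$$D(f_{\le d})\le N+1+\lceil\log(M+1)\rceil=2N+L+2=O\big(k(\log s+\log d\,\log\log d)\big).\qquad∎$$

## 5. Consequences

In the following corollaries, $\mathbb F$ is infinite.

**Corollary 8** (converse to Ben-Or–Cleve). For a polynomial family, the following are equivalent.

1. It has formulas of polynomial size.
2. It has constant-width circuits of polynomial size and polynomial formal degree.
3. It has bounded-treewidth circuits of polynomial size and polynomial formal degree.

In particular, $\mathrm{VSC}^0[\deg=n^{O(1)}]=\mathrm{VNC}^1$.

*Proof.* By [Bre74, BC92], a polynomial-size formula computes an entry of a product of polynomially many $3\times3$ matrices whose entries are constants or scalar multiples of variables. Multiplying the matrices from left to right gives (2).

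A layered circuit of width $w$ has treewidth at most $2w-1$: take the unions of consecutive layers as bags. So (2) implies (3). Theorem 1 shows that (3) implies (1). ∎

Every superpolynomial formula lower bound therefore holds for the circuits in (3) as well. For example, a separation of formulas from algebraic branching programs was recently announced [OAI26]. Granting that result, iterated matrix multiplication has no bounded-treewidth circuits of polynomial size and formal degree. Nothing else in this paper depends on it.

**Corollary 9.** Let $(f_n)$ have polynomial degree and polynomial-size circuits of treewidth $k=k(n)\ge1$. Then it has formulas of depth $O(k\log n\log\log n)$. If $k=O(1)$ and $\deg f_n\le n^{O(1/\log\log n)}$, then $(f_n)\in\mathrm{VNC}^1$.

*Proof.* Apply Theorem 2 with $d=\max(4,\deg f_n)$. Under the second hypothesis, $\log d\,\log\log d=O(\log n)$. ∎

This improves on the general depth bound $O(\log^2n)$ whenever $k=o(\log n/\log\log n)$.

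Theorem 2 also applies when the output itself has exponential degree.

**Corollary 10** (iterated composition). For $1\le j\le n$, let $\varphi_j(z)=\sum_{i=1}^nx_{j,i}z^i$. For every $i\le n$, the coefficient of $z^i$ in $\varphi_n\circ\dots\circ\varphi_1$ has a formula of depth $O(\log n\log\log n)$.

*Proof.* Horner's rule computes the composition by a circuit of size $O(n^2)$ and bounded treewidth. By induction on $j$, the coefficient of $z^i$ in $\varphi_j\circ\dots\circ\varphi_1$ has degree at most $ji$ in the $x$-variables. Truncating at total degree $d=n^2+n$ therefore preserves the required coefficient. Apply Theorem 2, and then extract the coefficient by interpolation in $z$, at additional depth $O(\log n)$. ∎

For comparison, composing the series in a balanced binary tree gives depth $O(\log^2n)$.

The factor $\log\log d$ in Theorem 2 comes entirely from the recurrence $E(2r)=2E(r)+O(wr)$. Removing it would settle the remaining range of Question B over infinite fields.

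## References

[BC92] M. Ben-Or and R. Cleve. Computing algebraic formulas using a constant number of registers. *SIAM J. Comput.* 21 (1992), 54–58.

[Bod89] H. L. Bodlaender. NC-algorithms for graphs with small treewidth. *Proc. WG 1988*, LNCS 344, 1989.

[Bre74] R. P. Brent. The parallel evaluation of general arithmetic expressions. *J. ACM* 21 (1974), 201–206.

[DT85] P. W. Dymond and M. Tompa. Speedups of deterministic machines by synchronous parallel machines. *J. Comput. Syst. Sci.* 30 (1985), 149–161.

[GJ13] A. Gál and J.-T. Jang. A generalization of Spira's theorem and circuits with small segregators or separators. ECCC TR13-093, 2013.

[Hya79] L. Hyafil. On the parallel evaluation of multivariate polynomials. *SIAM J. Comput.* 8 (1979), 120–123.

[JR09] M. Jansen and B. V. R. Rao. Simulation of arithmetical circuits by branching programs preserving constant width and syntactic multilinearity. *Proc. CSR*, 2009.

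[JS09] M. Jansen and J. Sarma M.N. Balancing bounded treewidth circuits. arXiv:0910.1427, 2009.

[MR08] M. Mahajan and B. V. R. Rao. Arithmetic circuits, syntactic multilinearity, and the limitations of skew formulae. *Proc. MFCS*, 2008; ECCC TR08-048.

[OAI26] OpenAI. Paths, trees and grids separate Valiant's hierarchy. Preprint, November 2026.

[VSBR83] L. G. Valiant, S. Skyum, S. Berkowitz and C. Rackoff. Fast parallel computation of polynomials using few processors. *SIAM J. Comput.* 12 (1983), 641–644.
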